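\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\newcommand{\LCS}{\mathsf{LCS}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\E}{\mathbb{E}}

\title{Ulam Median of Four Permutations:\\ Hardness $25/24$ and Approximation $9/8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\varepsilon>0$, we prove that the Ulam median of four permutations is NP-hard to approximate within $25/24-\varepsilon$, and we give a randomized polynomial-time $(9/8+\varepsilon)$-approximation. The best previous bounds were $35/34-\varepsilon$ and $5/4$ (Azgor \textit{et al.}, 2026). The hardness also holds for the Ulam center. The algorithm achieves a factor below $5/4$ for every fixed number of permutations.
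\end{abstract}

\section{Introduction}

The members of a committee each hand in a ranking of the same applicants, and the committee must publish one list. A standard rule for this \emph{rank aggregation} task is to fix a distance $d$ and publish a \emph{median} of the rankings $\pi_1,\ldots,\pi_k$, that is, a ranking $\tau$ for which
\[
\sum_{i=1}^k d(\tau,\pi_i)
\]
is as small as possible.

How well this can be done depends on the distance. Under Kendall's tau distance, which counts inverted pairs, the problem is NP-hard for four rankings~\cite{DKNS01} but has a polynomial-time approximation scheme~\cite{KS07}. We study the \emph{Ulam distance}, which counts how many items must be moved to turn one ranking into the other.

Chakraborty, Das, and Krauthgamer~\cite{CDK21} showed that the Ulam median of three permutations can be found in polynomial time, and gave a $3/2$-approximation for any fixed number of permutations. Habib~\cite{Hab26} proved NP-hardness for four. Azgor, Chakraborty, Cuong, Das, and Nguyen~\cite{ACCDN26} proved that the four-input problem is hard to approximate within $51/50-\varepsilon$. The merged version of these two papers~\cite{ACCDHN26} raises the factor to $35/34-\varepsilon$. It also shows that the approach of~\cite{CDK21} gives a $5/4$-approximation for four inputs. This leaves the following question.

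\begin{center}
\emph{How well can the Ulam median of four permutations\\ be approximated in polynomial time?}
\end{center}
We improve both bounds.

\begin{theorem}\label{thm:hard}
For every fixed $0<\varepsilon<1/24$, it is NP-hard to approximate the Ulam median of four permutations within a factor of $25/24-\varepsilon$.
\end{theorem}

\begin{theorem}\label{thm:alg}
For every fixed $k\ge4$ and $\varepsilon>0$, there is a randomized polynomial-time algorithm for the Ulam median of $k$ permutations whose expected cost is at most
\[
\frac54-\frac1{4\lfloor k/2\rfloor}+\varepsilon
\]
times the optimum. For four or five permutations, this factor is $9/8+\varepsilon$.
\end{theorem}

Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the approximation threshold for four permutations therefore lies in $[25/24,\,9/8]$. We do not determine its exact value. Theorem~\ref{thm:hard} also holds for the \emph{Ulam center}, where the largest distance replaces the sum. This is because a median instance can be converted in polynomial time into a center instance with the same number of inputs and the same optimum~\cite[Lemma~6.1]{ACCDHN26}.

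Like~\cite{ACCDHN26}, we reduce from \textsc{Max-E3-Lin-2}, and we reuse the consistency gadget and the anchor blocks of~\cite{Hab26,ACCDHN26}. Those reductions devote two permutations to the constraints and the other two to consistency. Ours lets each of the six pairs of permutations play both roles. We view these pairs as the edges of $K_4$ and build a gadget in which stars can be matched but cycles cannot. The four stars of $K_4$ encode the solutions of a parity equation, and the four triangles encode the non-solutions. Measured in units of the penalty for a violation, this lowers the cost of a satisfied equation from $17$ to $12$.

The algorithm has to deal with the fact that a dynamic program cannot remember which symbols it has used. We unfold the dynamic program into a tree and use a linear program to require that each symbol be used at most once in expectation, conditioned on any choice in the tree. The obvious tree has size $n^{O(\log n)}$. The main work is to find a tree of polynomial size that still contains a nearly optimal solution.

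\paragraph{Other related work.}
When $k$ is part of the input, NP-hardness is due to Fischer, Goldenberg, Habib, and Karthik~\cite{FGHK25}, and the best known factor is $1.968$~\cite{CDN26}. Our algorithm does not cover that setting. Its rounding scheme follows the tree rounding of Garg, Konjevod, and Ravi~\cite{GKR00}, in the form that Chalermsook, Das, Laekhanukit, and Vaz~\cite{CDLV17} applied to dynamic programs. Limiting a recursive decomposition to few cuts is in the spirit of Arora's portals~\cite{Aro98} and of the sampled splitters of Saks and Seshadhri~\cite{SS17}.

\section{Preliminaries}

Write $[n]=\{1,\ldots,n\}$. A \emph{permutation} of a finite alphabet is a string that contains each symbol once. Juxtaposition denotes concatenation, and $\LCS(\pi,\sigma)$ is the length of a longest common subsequence of $\pi$ and $\sigma$. On an alphabet of size $n$, the Ulam distance equals $d_U(\pi,\sigma)=n-\LCS(\pi,\sigma)$. Given inputs $\pi_1,\ldots,\pi_k$, let $\cost(\tau):=\sum_i d_U(\tau,\pi_i)$, and let $\OPT$ be the minimum cost of a permutation.

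When we analyze a permutation $\tau$, we fix a longest common subsequence of $\tau$ and $\pi_i$ for each $i$, and say that its symbols are \emph{kept in} $\pi_i$. The \emph{cost of a symbol} is the number of inputs in which it is not kept. These costs sum to $\cost(\tau)$. Using any other common subsequences in the same way gives an upper bound on $\cost(\tau)$.

Boolean variables take the values $1$ (true) and $-1$ (false), so the literals of $x$ are $x$ and $-x$. We use the following theorem.

\begin{theorem}[H{\aa}stad~\cite{Has01}]\label{thm:hastad}
Fix $0<\eta<1/4$. Given a list of equations $x_1x_2x_3=b$, each with three distinct variables and $b\in\{\pm1\}$, it is NP-hard to distinguish the \emph{yes case}, in which some assignment satisfies at least a $1-\eta$ fraction of them, from the \emph{no case}, in which every assignment satisfies at most a $1/2+\eta$ fraction.
\end{theorem}

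\section{The Reduction}

This section proves Theorem~\ref{thm:hard}. Take an instance from Theorem~\ref{thm:hastad} with variable set $V$. Replace each equation by six copies, one for each order of its variables. For $f_1,f_2,f_3\colon V\to\mathbb R$, put
\[
\Lambda(f_1,f_2,f_3):=\E\bigl[b\,f_1(x_1)f_2(x_2)f_3(x_3)\bigr],
\]
where the average is over the ordered equations. This is a symmetric trilinear form.

\begin{observation}\label{obs:polar}
In the no case, $\Lambda(f_1,f_2,f_3)\le9\eta$ for all $f_1,f_2,f_3\colon V\to[-1,1]$.
\end{observation}

\begin{proof}
The cubic form $p(f):=\Lambda(f,f,f)$ is at most $2\eta$ on $\{\pm1\}^V$. It is odd, and it is affine in each coordinate. Hence $|p|\le2\eta$ on $[-1,1]^V$ and $|p|\le54\eta$ on $[-3,3]^V$. For independent uniform signs $\xi_1,\xi_2,\xi_3$,
\[
6\Lambda(f_1,f_2,f_3)=\E\bigl[\xi_1\xi_2\xi_3\,p(\xi_1f_1+\xi_2f_2+\xi_3f_3)\bigr]\le54\eta.\qedhere
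\]
\end{proof}

\paragraph{Stars and triangles.}
Each ordered equation $x_1x_2x_3=b$ gives four \emph{tests}, one for each choice of signs with $\sigma_1\sigma_2\sigma_3=b$. The test has the literals $\ell_i:=\sigma_ix_i$, and the equation holds exactly when $\ell_1\ell_2\ell_3=1$. Let $m$ be the total number of tests. A test labels the edges of the complete graph $K_4$ on $[4]$ as follows.
\[
\begin{array}{c|cc|cc|cc}
\text{edge}&12&34&13&24&14&23\\\hline
\text{label}&\ell_1&-\ell_1&\ell_2&-\ell_2&\ell_3&-\ell_3
\end{array}
\]
When $(\ell_1,\ell_2,\ell_3)$ equals $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, or $(-1,-1,1)$, the edges with true labels form the three-edge star centered at $1$, $2$, $3$, or $4$, respectively. Negating all three values complements this edge set. So the true edges form a star if the equation holds, and a triangle if it fails.

Define the \emph{excess} of an edge set $F$ by
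\[
\nu(F):=\begin{cases}1&\text{if $F$ consists of the three edges of a triangle,}\\ \max\{|F|-3,0\}&\text{otherwise.}\end{cases}
\]
In our construction, a median will be free to use a different assignment for each edge of $K_4$. The next lemma shows that this freedom does not help.

\begin{lemma}\label{lem:six}
For each edge $e$ of $K_4$, let $a_e\colon V\to\{\pm1\}$ be an assignment. For a test $Q$, let $F_Q$ be the set of edges $e$ whose label is true under $a_e$. In the no case,
\[
\sum_Q\nu(F_Q)\ge\frac{1-9\eta}{2}\,m.
\]
\end{lemma}

\begin{proof}
Put $f_1:=(a_{12}+a_{34})/2$, $f_2:=(a_{13}+a_{24})/2$, and $f_3:=(a_{14}+a_{23})/2$. Fix an ordered equation and choose one of its four tests $Q$ uniformly. By Observation~\ref{obs:polar}, it suffices to show that
\begin{equation}\label{eq:local}
\E\,\nu(F_Q)\ge\frac{1-b\,f_1(x_1)f_2(x_2)f_3(x_3)}2.
\end{equation}
Let $j$ be the number of indices $i$ with $f_i(x_i)=0$. If $j=0$, then $F_Q$ is the set of true edges under the single assignment $x_i\mapsto f_i(x_i)$, and \eqref{eq:local} is an equality.

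If $j\ge1$, the right-hand side is $1/2$. When $f_i(x_i)\ne0$, the set $F_Q$ contains exactly one of the two edges labeled $\pm\ell_i$. When $f_i(x_i)=0$, it contains both for one value of $\sigma_i$ and neither for the other. The signs $\sigma_i$ are uniform and pairwise independent. So if $j=1$, then $|F_Q|=4$ with probability $1/2$, and if $j=2$, then $|F_Q|=5$ with probability $1/4$. In both cases $\E\,\nu(F_Q)\ge1/2$. If $j=3$, the four values of $|F_Q|$ are either $6,2,2,2$ or $4,4,4,0$, and $\E\,\nu(F_Q)=3/4$.
\end{proof}

Each of our gadgets consists of four strings, one for each input permutation.

\paragraph{Equation gadget.}
Let $h:=\lceil20/\eta\rceil$ and $T:=h^2$. The gadget has a symbol $(e,t)$ for each edge $e$ of $K_4$ and each $t\in[T]$. We call $e$ the \emph{type} of this symbol. Of the four strings $\beta_1,\ldots,\beta_4$ of the gadget, only $\beta_i$ and $\beta_j$ contain $(ij,t)$. The symbol has a \emph{coordinate} in each of the two:
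\begin{itemize}
\item for $(i,j)\in\{(1,2),(1,3),(1,4)\}$, its coordinate is $t$ in both $\beta_i$ and $\beta_j$;
\item for $(i,j)\in\{(2,3),(3,4),(4,2)\}$, its coordinate is $t$ in $\beta_i$ and $t+h$ in $\beta_j$.
\end{itemize}
The string $\beta_i$ lists its $3T$ symbols by increasing coordinate, with ties broken arbitrarily. A set $X$ of symbols is \emph{compatible} if it has a linear order that, for every $i$, agrees with $\beta_i$ on the symbols of $X$ that occur in $\beta_i$.

The symbols whose types form the star centered at $i$ are compatible. To see this, order them as in $\beta_i$. Those that occur in another string $\beta_j$ all have type $ij$, and both strings sort them by $t$. On the other hand, each unit of excess forces the loss of almost $T$ symbols.

\begin{lemma}[Forest lemma]\label{lem:forest}
For every edge set $F$, a compatible set omits at least $\nu(F)T-30h$ of the symbols with type in $F$.
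\end{lemma}

The proof is in Section~\ref{sec:forest}. Each test receives its own copy of the gadget, on fresh symbols. A symbol inherits the label that its test gives to its type. Let $\Sigma$ be the set of all these symbols, and let $s:=|\Sigma|=6Tm$.

\paragraph{Variable-consistency gadget.}
There is one such gadget for each variable $x$ and each edge $e$ of $K_4$. Let $B^+_{x,e}$ and $B^-_{x,e}$ list, in any fixed order, the symbols of type $e$ labeled $x$ and $-x$, respectively. Let $i<j$ be the two vertices \emph{outside} $e$. The $i$th and $j$th strings of the gadget are
\[
B^+_{x,e}B^-_{x,e}\qquad\text{and}\qquad B^-_{x,e}B^+_{x,e},
\]
and its other two strings are empty.

\paragraph{Adding anchor blocks.}
List all gadgets of both kinds as $G^1,\ldots,G^J$, and write $G^j_i$ for the $i$th string of $G^j$. Let $Z_1,\ldots,Z_{J-1}$ be strings of $4s+1$ fresh symbols each. The four inputs are
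\[
\pi_i:=G^1_i\,Z_1\,G^2_i\,Z_2\cdots Z_{J-1}\,G^J_i\qquad(i\in[4]).
\]
A symbol of type $e$ occurs in its equation gadget in the two inputs indexed by $e$, and in its consistency gadget in the other two. Hence the $\pi_i$ are permutations of a common alphabet.

\begin{proposition}\label{prop:gap}
In the yes case, $\OPT\le(2+\eta)s$. In the no case, $\OPT\ge(25/12-\eta)s$.
\end{proposition}

\begin{proof}
In the yes case, fix an assignment that violates at most $\eta m$ tests. We build a permutation
\[
\tau=\tau_1Z_1\tau_2\cdots Z_{J-1}\tau_J\,\rho.
\]
If $G^j$ is a consistency gadget, $\tau_j$ is its block with the false label. If $G^j$ belongs to a satisfied test, its symbols with true labels are those of a star, and $\tau_j$ lists them in a compatible order. If $G^j$ belongs to a violated test, $\tau_j$ is empty, and the $3T$ symbols with true labels go into $\rho$.

We can simultaneously keep every anchor symbol in all four inputs and every symbol of every $\tau_j$ in two inputs. Each symbol of $\rho$ costs at most $4$. Thus
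\[
\cost(\tau)\le2s+2\cdot3T\cdot\eta m=(2+\eta)s.
\]

In the no case, let $\tau$ be any permutation. We may assume that $\cost(\tau)\le4s$. Then each $Z_j$ contains a symbol $z_j$ that is kept in all four inputs. The symbols $z_1,\ldots,z_{J-1}$ appear in this order in $\tau$ and divide it into $J$ stretches. If a symbol of $G_i^j$ is kept in $\pi_i$, it lies in the $j$th stretch. So a symbol of $\Sigma$ can be kept in only one of its two gadgets. Say that a gadget \emph{covers} a symbol if the symbol is kept in both inputs in which it occurs in that gadget. A covered symbol costs $2$, and every other symbol of $\Sigma$ costs at least $3$.

A consistency gadget cannot cover symbols from both of its blocks, since the blocks occur in opposite orders. Set $a_e(x):=-1$ if the gadget for $(x,e)$ covers a symbol of $B^+_{x,e}$, and $a_e(x):=1$ otherwise. Then every symbol of type $e$ covered by a consistency gadget has a label that is false under $a_e$.

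Now consider a test $Q$, with $F_Q$ as in Lemma~\ref{lem:six}. Its symbols with type in $F_Q$ can be covered only by its equation gadget. The symbols covered by that gadget are compatible, as their order in $\tau$ shows. By Lemmas~\ref{lem:forest} and~\ref{lem:six}, the number of uncovered symbols is at least
\[
\sum_Q\bigl(\nu(F_Q)T-30h\bigr)\ge mT\Bigl(\frac{1-9\eta}2-\frac{30}h\Bigr)
=s\Bigl(\frac1{12}-\frac{3\eta}4-\frac5h\Bigr)\ge s\Bigl(\frac1{12}-\eta\Bigr).
\]
Hence $\cost(\tau)\ge(25/12-\eta)s$.
\end{proof}

For fixed $\eta$, the construction takes polynomial time. Since $(25/12-\eta)/(2+\eta)$ tends to $25/24$ as $\eta\to0$, Theorem~\ref{thm:hard} follows.

\section{Proof of the Forest Lemma}\label{sec:forest}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
Let $X$ be compatible, and let $W\subseteq[4]$ have size $3$ or $4$. We show that $X$ has at most
\begin{equation}\label{eq:rank}
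(|W|-1)T+30h
\end{equation}
symbols whose type has both endpoints in $W$. This implies the lemma: take $W$ to be the vertex set of $F$ if $F$ is a triangle, and $W=[4]$ otherwise.

\paragraph{Step 1: dividing $X$ into groups.}
List $X$ in a compatible order as $w_1,w_2,\ldots$. Let $p_i(a)$ be the coordinate in $\beta_i$ of the last symbol among $w_1,\ldots,w_a$ that occurs in $\beta_i$, or $0$ if there is none. By compatibility, $p_i$ is nondecreasing. Its values lie in $[0,T+h]$.

Group the indices $a$ by the value of $\lfloor\sum_ip_i(a)/h\rfloor$. There are at most $4h+5$ groups, and each is an interval. For a given group, let $b_i$ be the increase of $p_i$ from its first index to its last. Then $b_1+\cdots+b_4<h$. For each $i$, the values $b_i$ of all groups sum to at most $T+h$.

\paragraph{Step 2: the types in a group form a forest.}
If $w_a$ has type $ij$, then
\begin{equation}\label{eq:offset}
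p_j(a)-p_i(a)=c_{ij},
\end{equation}
where $c_{12}=c_{13}=c_{14}=0$, $c_{23}=c_{34}=c_{42}=h$, and $c_{ji}=-c_{ij}$. The sum of the $c_{ij}$ along a cycle of $K_4$ is $\pm h$ for a triangle through $1$, $\pm3h$ for the remaining triangle, and $\pm2h$ for a four-cycle.

Suppose that one group contains a symbol for every edge of some cycle, and add the corresponding equations \eqref{eq:offset} along the cycle. On the left, each vertex $i$ of the cycle contributes a difference of two values that $p_i$ takes in the group. So the left side has absolute value at most $\sum_ib_i<h$, while the right side has absolute value at least $h$. This is a contradiction.

\paragraph{Step 3: counting.}
Fix a group. Its symbols of type $ij$ have distinct coordinates in $\beta_i$, so there are at most $b_i+1$ of them. The same holds with $j$ in place of $i$. Restrict the forest of Step~2 to $W$. Root its trees so that some vertex maximizing $b_i$ over $W$ is a root, and charge each edge to its child endpoint. This shows that the group has at most
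\[
\sum_{i\in W}b_i-\max_{i\in W}b_i+3\le\Bigl(1-\frac1{|W|}\Bigr)\sum_{i\in W}b_i+3
\]
symbols with type inside $W$. The sum over all groups is at most $(|W|-1)(T+h)+3(4h+5)$, which is at most \eqref{eq:rank}.
\end{proof}

\section{The Algorithm}

We now prove Theorem~\ref{thm:alg}. From here on, $\pi_1,\ldots,\pi_k$ are arbitrary permutations of an alphabet of size $n$, and
\[
\theta:=\frac14\Bigl(1-\frac1{\lfloor k/2\rfloor}\Bigr).
\]

\paragraph{Alignments.}
A \emph{box} is a tuple $B=(B_1,\ldots,B_k)$ whose \emph{side} $B_i$ is a possibly empty contiguous substring of $\pi_i$. We identify $B$ with the set of symbol occurrences in its sides, so $|B|=\sum_i|B_i|$. The \emph{full box} is $(\pi_1,\ldots,\pi_k)$. A \emph{split} of $B$ is a sequence of boxes whose sidewise concatenation is $B$. Empty boxes in a split are discarded.

A \emph{column} is a nonempty box $C$ whose occurrences all belong to one symbol. Its \emph{gain} is $|C|-1$, and it is \emph{nontrivial} if $|C|\ge2$. An \emph{alignment} of $B$ is a split of $B$ into columns, and its gain is the sum of their gains. It is \emph{proper} if each symbol has at most one nontrivial column.

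\begin{observation}\label{obs:align}
Given an alignment of the full box, let $X_x$ be the largest gain of a column of the symbol $x$. In polynomial time one can find a permutation of cost at most $\sum_x(k-1-X_x)$. Moreover, the maximum gain of a proper alignment of the full box is $(k-1)n-\OPT$.
\end{observation}

\begin{proof}
Choose a largest column of each symbol, and list the symbols in the order of these columns. Each symbol $x$ can then be kept in the $X_x+1$ inputs that its column meets. This proves the first claim. It also shows that a proper alignment has gain at most $(k-1)n-\OPT$.

Conversely, take an optimal median. Form one column from the kept occurrences of each symbol, if it has any, and order these columns as in the median. Insert all other occurrences as singletons, respecting the order of each input. The result is a proper alignment of gain at least $(k-1)n-\OPT$.
\end{proof}

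\paragraph{Search trees.}
In a \emph{search tree}, each node carries a box. The root carries the full box, and the leaves carry columns. Each internal node has a nonempty list of \emph{options}. An option is a split of the node's box, and it has its own child node for each part of that split.

A \emph{selection} starts at the root, chooses one option at each internal node it reaches, and continues to all children of that option. The leaves it reaches, read in order, form an alignment of the full box.

\begin{lemma}[Search-tree lemma]\label{lem:tree}
For fixed $k$ and $\varepsilon>0$, a randomized polynomial-time algorithm constructs a search tree with the following property. Some selection yields a proper alignment, and the largest gain $G^\star$ of such an alignment satisfies
\[
\E\,G^\star\ge(k-1)n-(1+\varepsilon)\OPT.
\]
\end{lemma}

We prove this lemma in Section~\ref{sec:tree}. First we show how to use the tree.

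\paragraph{The linear program.}
There is a nonnegative variable $y_v$ for each node $v$, and a nonnegative variable $y_o$ for each option $o$. Let $L(o,x)$ be the set of leaves below $o$ that carry a nontrivial column of $x$. Writing $C_v$ for the column of a leaf $v$, we maximize $\sum_{v\text{ leaf}}y_v(|C_v|-1)$ subject to $y_{\mathrm{root}}=1$ and
\begin{align}
\textstyle\sum_{o\text{ option of }v}y_o&=y_v&&\text{for each internal node }v,\notag\\
y_w&=y_o&&\text{for each child $w$ of an option }o,\notag\\
\textstyle\sum_{v\in L(o,x)}y_v&\le y_o&&\text{for each option $o$ and symbol }x.\label{eq:once}
\end{align}
The indicator vector of a selection that yields a proper alignment is feasible. So the optimum value $G$ is at least $G^\star$.

We round an optimal solution from the root down. At each internal node $v$ that is reached, we independently choose option $o$ with probability $y_o/y_v$. Then each node $v$ is reached with probability $y_v$. Observation~\ref{obs:align} turns the resulting alignment into a permutation $\tau$.

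\begin{lemma}[Rounding]\label{lem:round}
For every fixed search tree, $\E\cost(\tau)\le(1+\theta)\bigl((k-1)n-G\bigr)$.
\end{lemma}

\begin{proof}
Fix a symbol $x$. Consider a random alignment of a fixed box that contains $d$ occurrences of $x$. Let $\mu$ be the expected number of nontrivial columns of $x$, and let $\gamma$ be their expected total gain. Let $X$ be the largest of their gains, or $0$ if there are none. Call the random alignment \emph{tame} if
\begin{equation}\label{eq:tame}
\gamma-\E X\le\theta\bigl((d-1)\mu-\gamma\bigr).
\end{equation}
A single fixed column is tame, as both sides vanish. A mixture of tame alignments of the same box is tame by linearity.

We claim that the concatenation of two independent tame alignments is tame, provided that their parameters satisfy $\mu_1+\mu_2\le1$. The parameters $d,\mu,\gamma$ add, and $X=\max\{X_1,X_2\}$. Compared with the sum of the two inequalities \eqref{eq:tame}, the left side grows by $\E\min\{X_1,X_2\}$, and the right side grows by $\theta(d_1\mu_2+d_2\mu_1)$. Let $d_0:=\min\{d_1,d_2\}\le\lfloor k/2\rfloor$. If $d_0=0$, the left side does not grow. Otherwise, independence and $\Pr[X_i>0]\le\mu_i$ give
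\[
\E\min\{X_1,X_2\}\le(d_0-1)\mu_1\mu_2\le\frac{d_0-1}4(\mu_1+\mu_2)\le\theta d_0(\mu_1+\mu_2)\le\theta(d_1\mu_2+d_2\mu_1).
\]
This proves the claim.

Condition on choosing an option $o$ with $y_o>0$. The alignments produced below its children are independent, and by \eqref{eq:once} their values of $\mu$ sum to at most $1$. So we may concatenate them one at a time using the claim. By induction from the leaves, the alignment produced below any node, conditioned on reaching that node, is tame.

At the root we have $d=k$ and $\mu\le1$, so \eqref{eq:tame} gives
\[
k-1-\E X\le(1+\theta)(k-1-\gamma).
\]
The values $\gamma$ of all symbols sum to $G$. Summing over $x$ and applying Observation~\ref{obs:align} completes the proof.
\end{proof}

Lemmas~\ref{lem:tree} and~\ref{lem:round} give a polynomial-time algorithm with expected cost at most $(1+\theta)(1+\varepsilon)\OPT$. Rescaling $\varepsilon$ proves Theorem~\ref{thm:alg}.

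\section{Proof of the Search-Tree Lemma}\label{sec:tree}

We first reduce to boxes of total size $O(\OPT)$, so that an additive error suffices. We then split these boxes recursively. Where an optimal alignment links all sides of a box by many shared symbols, a position in one side determines the positions in the others approximately, up to a constant number of choices. Where it does not, we try polynomially many splits, and one of them separates the sides. A typical occurrence meets the second situation only a constant number of times.

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Constants hidden in $O(\cdot)$ depend only on $k$. Let $0<\delta\le1/(100k)$ be a constant such that $1/\delta$ is an integer. For the analysis, fix a proper alignment $A$ of the full box with maximum gain.

\paragraph{Step 1: removing safe symbols.}
By dynamic programming, compute a longest common subsequence $z_1\cdots z_M$ of all $k$ inputs. The symbols of cost zero in an optimal median form a common subsequence, so $n-M\le\OPT$. Write
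\[
\pi_i=U_{i,0}\,z_1\,U_{i,1}\cdots z_M\,U_{i,M},\qquad u_j:=\sum_i|U_{i,j}|.
\]
Then $\sum_ju_j\le k\,\OPT$. Call an interval $[a,b]\subseteq[M]$ \emph{crowded} if $b-a+1\le u_{a-1}+\cdots+u_b$. Call $z_j$ \emph{safe} if $j$ lies in no crowded interval.

We claim that every safe symbol has a column of size $k$ in $A$. Let $[a,b]$ be a maximal interval such that none of $z_a,\ldots,z_b$ has such a column. Then $A$ restricts to an alignment of the box strictly between $z_{a-1}$ and $z_{b+1}$, where $z_0$ and $z_{M+1}$ stand for the ends of the inputs. The gain of this restriction is at most
\[
(k-2)(b-a+1)+u_{a-1}+\cdots+u_b.
\]
We could replace it by columns of size $k$ for $z_a,\ldots,z_b$ and singletons elsewhere. This keeps the alignment proper, and the new part has gain $(k-1)(b-a+1)$. Since $A$ is optimal, $[a,b]$ is crowded, which proves the claim.

Take an inclusion-minimal family of crowded intervals that covers all unsafe indices. No index lies in three of these intervals, so each $u_j$ appears in at most four of their defining inequalities. Hence at most $4k\,\OPT$ of the $z_j$ are unsafe.

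Give the root a single option. Its parts are the columns of size $k$ of the safe symbols, which become leaves, and the \emph{residual boxes} before, between, and after them. The alignment $A$ restricts to each residual box. The residual boxes have total size
\[
N\le k\,\OPT+4k^2\,\OPT=O(\OPT).
\]
If $N=0$, we are done. Otherwise $N\ge k$, and we put $\lambda:=\lceil\log_2N\rceil$.

\paragraph{Step 2: constructing the tree.}
Consider an internal node other than the root. Let $B$ be its box, and put
\[
D:=|B|,\qquad q:=\lfloor\delta^2D/\lambda\rfloor,\qquad r:=q/\delta\le\delta D/\lambda.
\]
We will define two kinds of options, \emph{cheap} and \emph{expensive}. The node is \emph{exhausted} if the path to it already uses $\lambda/\delta$ cheap options or $1/\delta$ expensive ones. The only option of an exhausted node is the split into singletons. A node that is not exhausted is \emph{small} if $q=0$, and its options are all alignments of $B$. The children of exhausted and small nodes are leaves.

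Every other node is \emph{active}, and its children are internal nodes. Divide each side of its box into \emph{windows} of length $r$, the last of which may be shorter. Define a graph $\Gamma$ on the windows. Two windows are adjacent if they are consecutive in one side, or if they lie in different sides and share at least $q/4$ symbols. The inputs are permutations, so a window has at most $4r/q=4/\delta$ neighbors in each other side. Thus $\Gamma$ has maximum degree at most $4k/\delta$.

Draw an occurrence $\omega\in B$ uniformly, independently at each active node. The options are as follows.
\begin{itemize}
\item \emph{Cheap:} the one-part split $(B)$, and every two-part split that cuts each nonempty side at the start of a window within $\Gamma$-distance $2k$ of the window containing $\omega$.
\item \emph{Expensive:} every split that cuts each side only at multiples of $q$ or at its end.
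\end{itemize}

The number of cheap options is at most a constant $K=K(k,\delta)$. To count the expensive options, divide the sides into cells at the multiples of $q$. There are at most $D/q+k\le2\lambda/\delta^2+k$ cells. A split is described by listing the sides of the cells, part by part, and marking where each part ends. So there are at most
\[
(2k)^{2\lambda/\delta^2+k}=N^{O(1/\delta^2)}
\]
expensive options. A small node has $D<\lambda/\delta^2$, so the same count with cells of length one bounds its options.

An internal node is determined by its residual box and the path from that box. The path has at most $\lambda/\delta$ cheap steps, each with at most $2K$ choices of option and child. It has at most $1/\delta$ expensive steps, each with $N^{O(1/\delta^2)}$ choices. There are $2^{O(\lambda/\delta)}$ ways to interleave the two kinds. Hence the tree has polynomial size and can be built in polynomial time.

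\paragraph{Step 3: choosing a selection.}
We descend from the residual boxes. At each node reached, we maintain an alignment of its box whose nontrivial columns are all columns of $A$. To \emph{dissolve} a column is to replace it by singletons, which loses gain less than $k$. At an exhausted node, we dissolve every column. At a small node, we select the current alignment. The final alignment is proper because $A$ is.

At an active node, list the occurrences of $B$ column by column in the order of the current alignment. A prefix of this listing contains a prefix of each side. We describe such a choice of prefixes by a \emph{cut} $c\in\mathbb Z^k$ that records their lengths. We use the following fact.
\begin{quote}
$(\star)$ If $c$ comes from a prefix of the listing, then any cut $c'$ separates at most $\|c-c'\|_1+1$ columns.
\end{quote}
Indeed, $c$ separates at most one column. Any other column separated by $c'$ contains one of the $\|c-c'\|_1$ occurrences on which the two cuts disagree. Whenever we select a split, we dissolve the columns that it separates. Each part then inherits an alignment.

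Divide the listing into $t:=\lceil D/r\rceil\le2D/r$ \emph{pieces} of $r$ consecutive occurrences, the last of which may be shorter. Each piece $P$ is a box. Let $W$ be the set of indices of the nonempty sides of $B$. Define a graph $H_P$ on $W$ by joining $i$ and $j$ when $P_i$ and $P_j$ share at least $q$ symbols. Call $P$ \emph{connected} if $H_P$ is connected.

\paragraph{Step 3a: the disconnected pieces contain fewer than $D/4$ occurrences.}
Call $\omega$ \emph{good} if it lies in a connected piece and its rank in the listing is in $[D/4,3D/4]$. Since $D\ge1/\delta^2$, this has probability at least $1/4-1/D\ge1/5$. If $\omega$ is not good, select the cheap option $(B)$.

Suppose that $\omega$ is good, and let $P$ be its piece. In each side in $W$, the piece $P$ meets one window or two consecutive windows. If $ij$ is an edge of $H_P$, then by pigeonhole some window meeting $P_i$ shares at least $q/4$ symbols with some window meeting $P_j$. Since $H_P$ is connected, each side in $W$ has a window that meets $P$ and is within $\Gamma$-distance $2k$ of the window containing $\omega$. Select the cheap option that cuts at the starts of these windows.

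In each coordinate, this cut differs by less than $r$ from the cut just before $P$. By $(\star)$, we dissolve at most $kr=O(\delta D/\lambda)$ columns. Both parts have size at most $3D/4+(k+1)r\le4D/5$.

\paragraph{Step 3b: the disconnected pieces contain at least $D/4$ occurrences.}
First dissolve the at most $t$ columns that meet more than one piece. For each disconnected piece $P$, partition $W$ into nonempty sets $W'$ and $W''$ with no edge of $H_P$ between them. Fewer than $k^2q$ columns of $P$ meet both a side in $W'$ and a side in $W''$. Dissolve these. Then move the columns of $P$ on the sides in $W'$ ahead of those on the sides in $W''$. The order within each side is unchanged, so we still have an alignment.

The new listing consists of at most $2t$ consecutive boxes: the connected pieces, and two boxes for each disconnected piece. Each box of the second kind has fewer than $|W|$ nonempty sides. Round every cut between these boxes by
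\[
c_i\longmapsto\min\bigl\{q\lceil c_i/q\rceil,\ |B_i|\bigr\}.
\]
This map is monotone and fixes $0$ and $|B_i|$, so the rounded cuts form an expensive option. Select it. A side of a part that was empty before rounding remains empty.

The cuts move by at most $2tkq\le4k\delta D\le D/20$ in total $\ell_1$-distance, so at most $D/20$ occurrences change parts. Hence at least $D/5$ occurrences pass to children with fewer nonempty sides than $B$. By $(\star)$, this step dissolves $O(tq)=O(\delta D)$ columns in all.

\paragraph{Step 4: bounding the loss.}
Let $S_a$ and $S_b$ be the sums of $|B|$ over the nodes handled in Steps~3a and~3b, respectively. Let $S_g$ be the part of $S_a$ that comes from nodes with a good $\omega$.

Follow one occurrence down the selection. Neither the size of its box nor the number of nonempty sides ever increases. The number of nonempty sides drops at most $k$ times, so Step~3b gives $S_b\le5kN$. The size shrinks to at most $4/5$ of its value at most $\log_{5/4}N\le4\lambda$ times, so Step~3a gives $S_g\le4\lambda N$.

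Whether a node is reached, and the alignment it receives, depend only on the draws at its ancestors. Given these, a node handled in Step~3a draws a good $\omega$ with probability at least $1/5$. Therefore
\[
\E S_a\le5\,\E S_g\le20\lambda N.
\]

The gain lost at active nodes is $O(\delta S_g/\lambda+\delta S_b)=O(\delta N)$. An occurrence that reaches an exhausted node has passed through $\lambda/\delta$ nodes of Step~3a or $1/\delta$ nodes of Step~3b. So the exhausted nodes that we reach have total size at most $\delta S_a/\lambda+\delta S_b$. This bounds the gain lost at those nodes, and its expectation is $O(\delta N)$.

By Observation~\ref{obs:align} and Step~1, the expected gain of our selection is at least
\[
(k-1)n-\OPT-O(\delta)\,\OPT.
\]
Taking $\delta$ small enough in terms of $k$ and $\varepsilon$ proves the lemma.
\end{proof}

\end{document}
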